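\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ep}{\epsilon}
\renewcommand{\refname}{\normalsize REFERENCES}

\begin{document}

\centerline{\LARGE Unitary Representations of the Nonlinear W-infinity}
\vskip 2mm
\centerline{\LARGE Algebra of Noncommutative Chern-Simons Theory}

\vskip 2cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf ABSTRACT}
The observables of Chern-Simons theory on a noncommutative plane with a hole generate a nonlinear deformation of $w_\infty$. We find all unitary irreducible representations of the quantum algebra whose energy is semibounded and finitely degenerate. No matrix size is assumed, so the central charge starts out as a free parameter. Unitarity forces it to be quantized: at filling fraction $\nu$ a hole can only displace $N\nu$ electrons, with $N$ an integer. The representations are labelled by Young diagrams. Two series of Calogero type exist at any level. The remaining ones are finite in number unless a ratio of the parameters is an integer, as it is at the Laughlin fractions.

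\newpage

Noncommutative Chern-Simons theory and its matrix regularization have been put forward as effective theories of the fractional quantum Hall effect \cite{sus},\cite{poly}. Pinzul and Stern \cite{ps} placed the theory on a noncommutative plane with a hole, and found that its observables generate a nonlinear deformation of the $w_\infty$ algebra. They computed the first few commutators and posed two problems: to write the quantum algebra in closed form, and to test the proposal by finding its unitary representations. The first problem was studied in \cite{cr}, and has since been answered by identifying the algebra with a shifted affine Yangian \cite{cos},\cite{kn},\cite{go},\cite{grz},\cite{hlyz}. Here we solve the second, for representations with finitely degenerate energy levels. For the linear $W_{1+\infty}$ algebra the corresponding classification is due to Kac and Radul \cite{kr}.

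The closest earlier result concerns a fixed number $N$ of particles. The observables then form the spherical subalgebra of the rational Cherednik algebra of $S_N$, and the unitary lowest weight modules of the full Cherednik algebra were determined by Etingof, Stoica and Griffeth \cite{es}. In the theory with a hole there is no given $N$, and a lowest weight depends on infinitely many real numbers. Families of modules were constructed in \cite{go},\cite{gr}, but to our knowledge it has remained open which lowest weights are unitary, and whether the central charge can vary continuously. We borrow the box-adding description of modules from \cite{fjmm},\cite{tsy},\cite{pro}. As in \cite{es},\cite{gri}, we read the signs of norms from the spectrum of a commutative subalgebra. The additional step is to send one excitation to infinity. This lowers the central charge by a fixed amount, and allows us to take any unitary lowest weight apart one particle at a time.

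We first recall the algebra. It is built from matrices $\chi,\bar\chi$ and vectors $\psi,\bar\psi$ with
\be
[\chi_i^{\;j},\bar\chi_l^{\;n}]=\frac{\hbar\Theta_0}{k}\,\delta_l^j\delta_i^n\;,\qquad
[\psi_i,\bar\psi^j]=\frac{\hbar}{k\Theta_0}\,\delta_i^j\;,
\ee
subject to the Gauss law $:\![\chi,\bar\chi]\!:+\,\Theta_0+\Theta_0^2\psi\bar\psi\approx0$. Here $k$ is the level and $\Theta_0$ is the noncommutativity parameter. The normal ordering makes the commutators of the observables independent of the size of the matrices. The observables of \cite{ps} are
\be
M_{(\alpha,\beta)}=-k\,\bar\psi\,\bar\chi^\alpha\chi^\beta\psi\;,\qquad
M_{(\alpha,\beta)}^\dagger=M_{(\beta,\alpha)}\;.\label{M}
\ee
They obey $[M_{(0,1)},M_{(1,0)}]=\gamma M_{(0,0)}$, where $\gamma=\hbar(1+\hbar/k)$ and $M_{(0,0)}$ is central. With $\nu^{-1}=1+k/\hbar$, introduce
\be
\ep_1=\frac{\hbar\Theta_0}{k}\;,\qquad \ep_2=-\frac{\ep_1}{\nu}\;,\qquad \ep_3=\Theta_0\;,\qquad \sigma=\ep_1\ep_2\ep_3\;.
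\ee
The $\ep_i$ add up to zero. Our results hold for any three nonzero real numbers with this property.\footnote{This covers the other ordering of the Gauss law considered in \cite{ps}, for which $\ep_2=-\Theta_0$ and $\ep_3=\Theta_0-\ep_1$. At $\sigma=0$ the nonlinearity disappears, and we exclude that case.}

The algebra is the deformed double current algebra of $gl_1$ \cite{cos},\cite{hlyz}, and it is isomorphic to the 1-shifted affine Yangian \cite{kn},\cite{go},\cite{grz}. We use this result in the following form. There are generators $e_j,f_j,h_j$, $j\ge0$, which begin with
$$e_0=M_{(1,0)}/\gamma\;,\qquad f_0=M_{(0,1)}/\gamma\;,\qquad h_0=M_{(0,0)}/\gamma\;.$$
In terms of
\be
H(z)=z+\sigma\sum_{j\ge0}\frac{h_j}{z^{j+1}}\;,\qquad
\varphi(z)=\prod_{i=1}^3\frac{z+\ep_i}{z-\ep_i}\;,
\ee
they satisfy
\begin{gather}
[h_j,h_l]=0\;,\qquad [f_j,e_l]=h_{j+l}\;,\qquad H(z)\,e_j\,H(z)^{-1}=\varphi(z-S)\,e_j\;,\label{y1}\\
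\prod_i(S-S'-\ep_i)\;e_je_l=\prod_i(S-S'+\ep_i)\;e_le_j\;.\label{y2}
\end{gather}
Here $S$ raises the index $j$ by one, $S'$ raises $l$, and $\varphi$ is expanded at large $z$. There are also the conjugate relations for $f_j$, and cubic Serre relations which we will not need. The algebra sits inside the affine Yangian of \cite{tsy}, with the lowest $f$ mode omitted. As for that algebra, every sequence of numbers $h_j$ is therefore the lowest weight of a unique irreducible module.

We call $E=M_{(1,1)}/\gamma$ the energy. It equals $h_1/2$ up to a central term, and $e_j$ raises it by one. The operator $D=h_2/6$ satisfies $[D,e_j]=e_{j+1}$ and $[D,f_j]=-f_{j+1}$. It is a real combination of $M_{(2,2)}$, $M_{(1,0)}M_{(0,1)}$ and products of $M_{(1,1)}$ and $M_{(0,0)}$, so it is hermitian. The reality condition (\ref{M}) thus becomes $e_j^\dagger=f_j$, $h_j^\dagger=h_j$.

We look for unitary representations which are sums of finite dimensional eigenspaces of $E$, with $E$ bounded on one side. The substitution $e_j\leftrightarrow f_j$, $h_j\to-h_j$, $\ep_i\to-\ep_i$ preserves the relations, so we may take $E$ bounded below. An irreducible representation is then generated by a state $|0\rangle$ which is annihilated by all $f_j$, and it is determined by the eigenvalue of $H(z)$ on that state. Let $a\le b<c=a+b$ be the absolute values of the $\ep_i$. Up to order there are two sign patterns,
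$$\mbox{case I:}\quad(a,b,-c)\;,\qquad\qquad\mbox{case II:}\quad(-a,-b,c)\;.$$

To state the answer, choose an ordering $(\ep,\ep',\ep'')$ of the three parameters and set
\be
V_\ep(z)=\frac{(z-\ep')(z-\ep'')}{z\,(z+\ep)}\;,\qquad\mbox{so that}\qquad V_\ep(z-\ep)=\varphi(z)V_\ep(z)\;.\label{V}
\ee
Let $\tau$ be a Young diagram. To its cell $s=(i,j)$, the $i$-th in row $j$, assign the position
\be
w_s=-i\ep'-j\ep''=j\ep+(j-i)\ep'\;.\label{w}
\ee
We define
\be
H_\tau(z)=z\prod_{s\in\tau}V_\ep(z-w_s)
=\frac{\prod_{s\ {\rm addable}}(z-w_s+\ep)}{\prod_{s\ {\rm removable}}(z-w_s)}\;,\label{Ht}
\ee
where the second form follows by adding cells one at a time.\footnote{In case I below it is Kerov's interlacing function for a diagram with rectangular cells \cite{ker}.} Write $Q$ for the number of rows, $P$ for the length of the first row, and $m$ for the number of rows of length $P$.

{\it Apart from the trivial representation $H=z$, the unitary irreducible representations with energy bounded below and finitely degenerate are exactly those with lowest weight $H_\tau$, where either

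{\rm(A)} $\ep>0>\ep''$, and $\tau$ is a single column of any height, or

{\rm(B)} $(\ep,\ep',\ep'')$ is $(b,a,-c)$ in case I or $(c,-a,-b)$ in case II, and $P\ge2$, with
\be
Pa\le b\;,\qquad (P+Q-\mu)\,a\le\ep\;,\qquad
\mu=\begin{cases}m&\mbox{if $b/a$ is an integer,}\\ 1&\mbox{otherwise.}\end{cases}\label{bound}
\ee
In particular $h_0=N/\ep$, where $N$ is the number of cells of $\tau$.}

Two entries of the list are equivalent exactly when they give the same function $H_\tau$. We first show that nothing else can be unitary, and then that every entry is.

On each energy level of a unitary representation, $D$ is a finite hermitian matrix. We can therefore write $e_j=\sum_w w^je(w)$ and $f_j=\sum_w w^jf(w)$, where $e(w)=f(w)^\dagger$ shifts the eigenvalue of $D$ by the real number $w$. The sums are finite on each level. From (\ref{y1}) and (\ref{y2}),
\begin{gather}
[f(w'),e(w)]=0\quad(w\ne w')\;,\qquad H(z)=z+\sigma\sum_w\frac{[f(w),e(w)]}{z-w}\;,\nonumber\\
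H(z)\,e(w)=\varphi(z-w)\,e(w)\,H(z)\;,\qquad e(w)^2=0\;.\label{modes}
\end{gather}
So on a joint eigenvector of the $h_j$, $H$ is a real rational function with simple real poles. Write the residue at $w$ as $\sigma r$, and call the pole positive or negative according to the sign of $r$. The non-negative operators $f(w)e(w)$ and $e(w)f(w)$ have zero product, and on the eigenvector their difference is $r$. Hence $e(w)$ acts nontrivially on it exactly when $w$ is a positive pole, and $f(w)$ exactly when $w$ is a negative pole. Together with the first equation in (\ref{modes}) this gives a rule:

(R) If $w$ is a positive pole of $H$, then $H(z)\varphi(z-w)$ again has only simple poles, and each of its negative poles other than $w$ is a negative pole of $H$.

We call the replacement of $H$ by $H(z)\varphi(z-w)$ a move at $w$. We call a real rational function $H=z+O(1/z)$ admissible if its poles are real, simple and positive, and (R) holds along every sequence of moves starting from it. Unitary lowest weights are admissible. For an admissible function $h_0$ is the sum of the numbers $r$, so $h_0>0$ unless $H=z$. Suppose that $w$ and $w'$ are two positive poles of a function met in such a sequence. By (R), both $\varphi(w-w')$ and its reciprocal $\varphi(w'-w)$ are finite and non-negative. This means that
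\be
a<|w-w'|<b\qquad\mbox{or}\qquad|w-w'|>c\;.\label{gap}
\ee

Only a special kind of sequence will be needed. Let $y$ be a pole of an admissible $H$, let $\ep$ be any of the three parameters, and put
\be
K(z)=H(z)/V_\ep(z-y)\;.\label{K}
\ee
By (\ref{V}), successive moves at $y,y+\ep,\dots,y+(n-1)\ep$ produce $K(z)V_\ep(z-p)$, with $p=y+n\ep$. We call this the string of step $\ep$ from $y$. From (R) and $\varphi(-\ep)=0$ it follows inductively that this function has no negative pole other than $p-\ep$. The residue of $V_\ep$ at the origin is $\sigma/\ep^2$. So $K(p)$ must be finite and non-negative, and the string continues unless $K(p)=0$. It can stop only at a zero of $H$, since $1/V_\ep(z-y)$ vanishes only at $y$ and $y-\ep$. Because $K\sim z$ at infinity, a string of negative step must stop.

If a string never stops, then $K$ is itself admissible. Indeed, for large $p$ the factor $V_\ep(z-p)$ is finite and positive on any given bounded interval. It therefore changes neither the orders nor the signs of the poles met in any given finite sequence of moves on $K$. The value of $h_0$ for $K$ is lower than that for $H$ by $1/\ep\ge1/c$, which allows an induction on $h_0$. Moreover (\ref{gap}) forbids a pole of $H$ at $y-\ep$, so that
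\be
K(y-\ep)=0\;.\label{zero}
\ee
If $K=H_{\tau'}$, formed with the same $\ep$, then (\ref{Ht}) and (\ref{zero}) show that $y$ is the position of an addable cell of $\tau'$. Adding that cell gives a diagram $\tau$ with $H=H_\tau$.

Consider case II, where $\sigma>0$. An admissible $H$ with $n\ge1$ poles has $n+1$ zeros, and at least one lies between any two neighboring poles. The string of step $-b$ from the leftmost pole stops, so there is a zero further to the left. Counted with multiplicity there are two, because $H$ is negative at both ends of that half line. This accounts for all the zeros, and so the string of step $c$ from the rightmost pole $y$ never stops. By induction $H=H_\tau$ for the ordering $(c,-a,-b)$, with $y$ the position of the cell added last.

Each pole of $K$ is $y-a$, or $y-b$, or a pole of $H$ other than $y$. By (\ref{gap}) none exceeds $y-a$. Thus $\tau$ is built up through admissible diagrams, by adding cells whose positions $ia+jb$ increase by at least $a$ each time. If $\tau$ is a single row, exchanging $\ep'$ and $\ep''$ puts it in (A). Otherwise $Pa\le b$, for if not, the positions of the cells $(1,2)$ and $(\lfloor b/a\rfloor+1,1)$ would differ by less than $a$. It follows that the cells are added in reading order, one row after another.

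In case I we have $\sigma<0$, and an admissible $H$ increases between its poles. Its zeros are simple and interlace with the poles. Exactly one of them, say $y+v$, lies to the right of the rightmost pole $y$. For the string of step $b$ from $y$,
$$K(y+b)=\frac{2b^2\,H(y+b)}{(b-a)(b+c)}\;.$$
This must be finite and non-negative. So either $v=b$, or else $a<b$ and $v<b$. We show by induction that in the first event $H$ is a column with $\ep=a$, and in the second it is $H_\tau$ for the ordering $(b,a,-c)$.

Let $v=b$, and take the string of step $a$. Then
$$K(z)=H(z)\,\frac{(z-y)(z-y+a)}{(z-y-b)(z-y+c)}$$
has no zero to the right of $y$, and the string never stops. If $K=z$, then $H$ comes from a single cell. Otherwise let $y'$ be the rightmost pole of $K$. The last zero of $K$ is at most $y'+b$, so (\ref{zero}) gives $y'\ge y-c$. If $y'>y-c$, then $y'$ is a pole of $H$, and $y'<y-a$ by (\ref{gap}). The zero of $H$ between $y'$ and $y$ would then give $K$ a second zero to the right of $y'$, which is impossible. Hence $y'=y-c$, and $K$ also has $v=b$. By induction $K$ is a column, and $H$ is the column with one more cell.

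Now let $v<b$. The string of step $b$ from $y$ never stops. Suppose that the resulting $K$ were a column with $\ep=a$ and height $N\ge1$,
$$K(z)=\frac{(z+b)(z-Nc)}{z-Nc+b}\;.$$
By (\ref{zero}), $y=0$ or $y=Nc+b$. The first choice gives $H$ a zero at $Nc>y+b$. With the second, $H$ has poles at $Nc\pm b$ and $H(Nc)\ne0$, so the string of step $b$ from $Nc-b$ runs into a pole. Both are impossible. So $K=H_{\tau'}$ and $H=H_\tau$ for the ordering $(b,a,-c)$. For this ordering the zeros and poles in (\ref{Ht}) interlace without cancelling. The rightmost pole belongs to the last cell of the bottom row, and $v$ is $a$ times the length of that row. Thus $\tau$ is again built up in reading order through admissible diagrams, and $Pa<b$.

In both cases $P=1$ belongs to (A). It remains to derive the second inequality in (\ref{bound}) when $P\ge2$ and $Pa\le b$. The first row by itself satisfies it. As further cells are added, $P+Q-\mu$ grows only when a new row is begun, and then by one. If the inequality fails, there is therefore an admissible diagram whose last row is the single cell $t=(1,Q)$, and for which $d=P+Q-\mu-1$ obeys
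\be
da\le\ep<(d+1)a\;.\label{d}
\ee
Equality holds exactly when $b/a$ is an integer. Let $s=(P,\mu)$. By (\ref{w}),
\be
w_t-w_s=(Q-\mu)\ep+d\ep'\;,\label{near}
\ee
which differs by less than $a$ from a non-negative multiple of $\ep$. We claim that we can arrange for $w_s$ and $w_t$ to be poles, with the string of step $\ep$ from $w_s$ never stopping. Note that modulo $\ep$ a position depends only on the diagonal $j-i$.

If $b/a$ is not an integer, the diagonal of a removable cell differs from that of an addable cell by at least $1$ and at most $d+1$. By (\ref{d}) their positions are not congruent modulo $\ep$. So every removable cell gives a pole whose string never stops. We may then remove $(P,m),\dots,(P,2)$ in turn without losing admissibility, after which $s$ is removable and the claim holds.

If $b/a$ is an integer, $s$ is already removable, and the diagonals of $s$ and $t$ differ by $d=\ep/a\ge2$. All addable cells but two lie on diagonals strictly between these. One exception is $(1,Q+1)$, whose diagonal is adjacent to that of $t$. The other is $(P+1,1)$, whose zero $w_s+m\ep''$ lies to the left of $w_s$. So $H$ has no zero in $w_s+\ep\,{\mathbb Z}_{\ge0}$, and the claim holds again.

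By (\ref{near}), the string from $w_s$ now either creates a double pole at $w_t$, or brings two positive poles closer together than $a$. This contradicts (R) or (\ref{gap}). Every unitary lowest weight is therefore on the list.

We turn to the converse, and fix $\tau$ as in (A) or (B). Put a particle at $x_s=w_s+\ep\pi_s$ for each cell $s$, with integers $\pi_s\ge0$. For all cells $s,t$ and $\eta\in\{\ep',\ep''\}$ impose
\be
x_t-x_s+\eta\ge0\qquad\mbox{whenever}\qquad w_t-w_s+\eta\in\ep\,{\mathbb Z}_{\ge0}\;.\label{C}
\ee
In particular $\pi$ is non-decreasing along rows and columns. A solution $x$ will be called a configuration if it can be reached from $x=w$ through solutions, raising one particle at a time by $\ep$. We write $x+s$ for the result of raising $x_s$. Solutions are closed under componentwise minimum and maximum. Taking minima along a path shows that any solution lying below a configuration is a configuration.

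If $x_t-x_s+\eta=0$ in some solution, then the inequality (\ref{C}) for $s,t,\eta$ is among those imposed. Otherwise the one for $t,s,-\ep-\eta$ would be imposed, and would give $x_t-x_s+\eta\le-\ep$. So a particle at $p$ can be raised exactly when $p-\ep'$ and $p-\ep''$ are both unoccupied. A particle at $p+\ep$ can be lowered exactly when the same two points are unoccupied and $p\ne0$. For this last statement we use that all $w_s$ are positive, and that a cell with $\pi_s=0$ is held up by a neighbor unless it is $(1,1)$, whose position is $\ep$.

Next take distinct cells with $w_t-w_s\in\ep\,{\mathbb Z}_{\ge0}$. We claim that $w_t>w_s$, and that $\tau$ contains the cell $s^+$ just below $s$ and the cell $t^-$ just above $t$. This is clear in (A), and for two cells on one diagonal. If $b/a$ is not an integer there are no other such pairs in (B), since diagonals differ by at most $P+Q-2<\ep/a$. If $q=\ep/a$ is an integer, take cells $s=(i,j)$ and $t=(i',j')$ with $(j'-i')-(j-i)=nq$, $n\ge1$. Then (\ref{bound}) gives
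$$j-i\le Q-1-q\le m-P-1\;,\qquad j'-j\ge nq-P+1\ge1\;.$$
So $j<m$ and $j'\ge2$, and both cells $s^+$ and $t^-$ exist. Finally $(w_t-w_s)/\ep$ is $j'-j+n$ in case I, and $j'-j-n\ge q-P\ge1$ in case II. This proves the claim.

For such a pair (\ref{C}) gives
$$x_t\ge x_{s^+}-\ep'\ge x_s+\ep\;,\qquad x_t\ge x_{t^-}-\ep''\ge x_s+\ep\;.$$
Hence no two particles coincide, and if $p$ and $p+\ep$ are both occupied, then so are $p-\ep'$ and $p-\ep''$. We can now read off the poles of
\be
H_x(z)=z\prod_{s\in\tau}V_\ep(z-x_s)\;.
\ee
They are simple. They lie at $x_s$ for the particles which can be raised, at $x_s-\ep$ for those which can be lowered, and nowhere else. At a pole of the first kind the residue is $\sigma r_s(x)$, with
\be
r_s(x)=\frac{x_s}{\ep^2}\prod_{t\ne s}\Big(1-\frac{\eta}{x_s-x_t}\Big)\Big(1-\frac{\eta}{x_t-x_s-\ep}\Big)\;,\label{r}
\ee
where $\eta$ may be taken to be either $\ep'$ or $\ep''$. We choose $\eta=\ep''$ in (A) and $\eta=\ep'$ in (B).

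In every configuration the particles are then at least $|\eta|$ apart. In (A) this is part of (\ref{C}). In (B) with integer $b/a$, they sit at distinct multiples of $a$. In the remaining case, particles from one diagonal differ by nonzero multiples of $\ep$. Those from different diagonals differ modulo $\ep$ by an amount whose size is between $a$ and $\ep-a$. The denominators in the product in (\ref{r}) are separations in $x$ or in $x+s$, and so $r_s(x)>0$. Since $\varphi(0)=-1$, the same point is a pole of $H_{x+s}$ with residue $-\sigma r_s(x)$.

The irreducible module with lowest weight $H_\tau$ is real, so it carries a nondegenerate hermitian form with $e_j^\dagger=f_j$ and $\langle0|0\rangle=1$. We show level by level that the form is positive. Suppose that up to $n$ units above the ground state there is an orthonormal basis $|x\rangle$, labelled by configurations, with eigenvalues $H_x$. Suppose also that below level $n$
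\be
e_j|x\rangle=\sum_sA_s(x)\,x_s^j\,|x+s\rangle\;,\qquad|A_s(x)|^2=r_s(x)\;,\label{act}
\ee
where the sum is over the particles which can be raised. Level $n+1$ is spanned by the vectors $e_j|x\rangle$ with $x$ at level $n$. Their inner products are
$$\langle x'|f_le_j|x\rangle=\langle x'|e_jf_l|x\rangle+\langle x'|h_{j+l}|x\rangle\;.$$
For $x'=x$ the first term cancels the contribution of the negative poles to the second, leaving $\sum_sr_s(x)x_s^{j+l}$. For $x'\ne x$ the result vanishes unless $x=u+t$ and $x'=u+s$ for some configuration $u$. It is then $A_s(u)\overline{A_t(u)}\,u_s^ju_t^l$, and $x+s=x'+t$ is a configuration.

Nondegeneracy now gives $e_j|x\rangle=\sum_sx_s^j|x,s\rangle$, where $|x,s\rangle$ has squared norm $r_s(x)>0$. By (\ref{y1}) its eigenvalue is $H_{x+s}$. The vectors $|x,s\rangle$ and $|x',t\rangle$ are orthogonal unless $x+s=x'+t$. In that event (\ref{y2}) applied to $|u\rangle$ shows that they are proportional, because $\varphi(u_s-u_t)=r_s(u+t)/r_s(u)$ is finite and nonzero. So level $n+1$ has an orthonormal basis labelled by configurations, and (\ref{act}) holds at level $n$. This completes the classification.

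It is useful to compare with Theorem 5.5 of \cite{es}. For the Cherednik algebra of $S_N$ at coupling $g>0$, a diagram other than a column is unitary exactly when $g(P+Q-1)\le1$, or when $1/g$ is an integer and $g(P+Q-m)\le1$. This agrees with (\ref{bound}) in case I, with $g=a/b$. What we have shown in addition is that the integer $N$ and the diagram are themselves consequences of unitarity. In case II the lists differ. For example, at $g=-a/c$ a column is unitary for the full Cherednik algebra only if $N\le c/a$, whereas (A) allows every $N$.

We can now carry out the test suggested in \cite{ps}. Take $k>0$ and $\Theta_0>0$. For matrices of finite size, the trace of the Gauss law shows that $\ep_1h_0$ equals that size, so this combination counts electrons. In the theory with a hole, $M_{(0,0)}=-k\bar\psi\psi$ is non-positive. A nontrivial representation must then have $E$ bounded above, and reversing the signs of the $\ep_i$ puts us in case II with $\ep=\ep_1/\nu$. Therefore
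\be
M_{(0,0)}=-\frac{N\hbar}{\Theta_0}\;,\qquad\ep_1h_0=-N\nu\;,\qquad N=0,1,2,\dots
\ee
The hole displaces the charge of a whole number of Laughlin quasiholes. This follows from the gauge invariant algebra alone, with no reference to a Fock space for the infinite matrices. For the opposite sign of $M_{(0,0)}$ we are in case I. There $\ep_1h_0$ is either $N$, as for the droplet of \cite{poly}, or $N\nu/(1-\nu)$.

Unitarity does not by itself quantize the level, since the two series in (A) exist for every $k$. They are the Calogero systems with coupling $-\ep''/\ep$ \cite{gr}, which for the hole is $\nu$ or $1-\nu$. Their states are partitions with at most $N$ parts, so up to $N$ units of energy they are counted like the edge states of a chiral boson. The level does matter for (B), which is a finite list unless $b/a$ is an integer. For the hole at $\nu=1/q$, with $q\ge2$ an integer, (\ref{bound}) reads
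\be
P\le q-1\;,\qquad Q-m\le q-P\;.
\ee
The column lengths of $\tau$ thus form an integrable weight of $SU(P)$ at level $q-P$, and the number of full rows is unrestricted. For $P=q-1$ the positions $w_s$ are consecutive multiples of $a$, and we recover one of the series in (A). So at $\nu=1/3$ a hole has only the two Calogero series, while for $q\ge4$ it has infinitely many further representations.

We have assumed throughout that the energy levels are finitely degenerate, as in \cite{kr}, and we have not shown that this follows from unitarity. It also remains to be seen which of the representations in (B) are realized by the Chern-Simons theory, and whether their $SU(P)$ labels signal non-abelian statistics for the quasiholes.

\end{document}
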